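\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\trans}{^{\intercal}}
\newcommand{\q}{\theta}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the misspecified Bernstein--von Mises theorem\\
for hierarchical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bernstein--von Mises theorem of Koers, Szab\'o and
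van der Vaart for hierarchical models analysed with a moment-matched Gaussian
likelihood. Projecting the noise onto one subspace of bounded dimension gives a
global upper bound on the log-likelihood ratio, and dominated convergence does
the rest. The proof uses no maximum likelihood estimator, uniform law of large
numbers or Hessian of the log-likelihood. The case of a common mean and
covariance is obtained as originally stated. The other case is false as printed.
We prove it under the conditions that the original argument uses, or weaker
ones, and show by examples that none of the four amendments can be omitted.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many inverse problems each observation is a noisy, non-linear image of its own
latent random function. The likelihood is then an integral over a function
space, and it is often replaced by the Gaussian likelihood with the same mean and
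covariance. \citet{KSV}, henceforth KSV, proved that the resulting posterior
distribution is asymptotically normal under a fourth moment condition, and
applied this to models governed by partial differential equations. Our objective
is a simpler proof of their theorem.

Several general Bernstein--von Mises theorems allow misspecification. KSV explain
why the exponential moment condition of \citet{KV} fails in their examples.
The theorems of \citet{CH} and \citet{Miller} take a uniform local expansion and
a global separation of the likelihood as hypotheses, which leaves these to be
verified. \citet{Brunel} avoids such conditions for log-likelihoods that are
concave in the parameter, which the present one need not be. \citet{BC} treat
correctly specified curved exponential families.

KSV verify the expansion and the separation one after the other. They bound the
maximum likelihood estimator, prove a uniform law of large numbers by bracketing,
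control the random Hessian of the log-likelihood, and compute its mean from the
second derivative of a determinant. Following \citet{Lehmann}, they then
integrate over three regions.

We replace these steps by one projection. The log-likelihood ratio equals
$\langle U_\q,\Xi\rangle-K_N(\q)$, where $\Xi$ is a centred noise vector, $U_\q$
is deterministic, and the Kullback--Leibler divergence $K_N(\q)$ dominates
$\|U_\q\|^2$. All the vectors $U_\q$ lie close to one subspace of bounded
dimension, and the projection of $\Xi$ onto this subspace is bounded in
probability. The Cauchy--Schwarz inequality therefore bounds the ratio by
$O_P(1)-K_N(\q)/2$, near the true parameter and far from it alike. The only
probabilistic input is the variance of a linear form in $\Xi$.

The ingredients are classical. The exponential family form of the likelihood is
used by KSV. The bound on projected noise is standard in least squares theory,
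see for instance \citet{Baraud}, and finite nets in non-linear regression go back
at least to \citet{Jennrich} and \citet{Wu}. Combining a pointwise expansion with
a tail bound is the method of \citet{IH}, developed for quasi-likelihoods in
\citet{Yoshida}; a proof by dominated convergence is also given by
\citet{Miller}. Our contribution is the choice of the subspace and the resulting
global bound. The proofs below rely on none of these works.

Section~\ref{sec:problem} fixes the notation and Section~\ref{sec:BvM} states the
results, including the corrections needed in part (b) of the theorem of KSV.
Section~\ref{sec:examples} contains the counterexamples. The proofs are in
Sections~\ref{sec:proof} and~\ref{sec:proofprop}.

\section{Description of the problem}\label{sec:problem}

The observations $X_1,\ldots,X_N$ are independent and arise from
\begin{equation}\label{eq:model}
f_i\stackrel{\text{i.i.d.}}{\sim}G,\qquad
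X_i\mid f_i,\q\sim N_p\bigl(T^i_\q(f_i),\Lambda^i\bigr),
\end{equation}
for given operators $T^i_\q$, positive-definite matrices $\Lambda^i$ and a
parameter $\q\in\Theta\subset\RR^d$. Write $\mu^i_\q$ and $\Sigma^i_\q$ for the
marginal mean and covariance matrix of $X_i$, assumed finite and measurable in
$\q$. Since the noise is independent of $f_i$,
\begin{equation}\label{eq:floor}
\Sigma^i_\q\ge\Lambda^i\qquad\text{for every }\q\in\Theta.
\end{equation}
Let $q_{\q,i}$ be the density of $N_p(\mu^i_\q,\Sigma^i_\q)$ and
$l^{(N)}(\q)=\sum_{i=1}^N\log q_{\q,i}(X_i)$. For a prior probability density
$\pi$ on $\Theta$, the misspecified posterior distribution
$\Pi(\cdot\mid X^{(N)})$ has density proportional to $e^{l^{(N)}(\q)}\pi(\q)$.
Probabilities and expectations refer to \eqref{eq:model} with $\q=\q_0$.

The Kullback--Leibler divergence between $q_{\q_0,i}$ and $q_{\q,i}$ is
\begin{equation}\label{eq:K}
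K^i_\q=\tfrac12\Bigl[(\mu^i_\q-\mu^i_{\q_0})\trans(\Sigma^i_\q)^{-1}(\mu^i_\q-\mu^i_{\q_0})
+\tr\bigl(\Sigma^i_{\q_0}(\Sigma^i_\q)^{-1}-I\bigr)
-\log\det\bigl(\Sigma^i_{\q_0}(\Sigma^i_\q)^{-1}\bigr)\Bigr].
\end{equation}
With all terms evaluated at $\q_0$, define $d\times d$ matrices $V^i$ by
\begin{equation}\label{eq:V}
V^i_{rs}=(\partial_r\mu^i)\trans(\Sigma^i)^{-1}\partial_s\mu^i
+\tfrac12\tr\bigl((\Sigma^i)^{-1}\partial_r\Sigma^i\,(\Sigma^i)^{-1}\partial_s\Sigma^i\bigr).
\end{equation}
Set $K_N(\q)=\sum_{i=1}^NK^i_\q$ and $V_N=N^{-1}\sum_{i=1}^NV^i$. Norms and inner
products are Euclidean, also for matrices, and $\varphi_{\mu,\Sigma}$ is the
normal density.

\section{Misspecified Bernstein--von Mises theorem}\label{sec:BvM}

\subsection{A general Bernstein--von Mises theorem}

In this subsection $l^{(N)}$ is any jointly measurable random function on
$\Theta$, the points $\q_N^*\in\Theta$ are deterministic, and
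$L_N(\q)=l^{(N)}(\q)-l^{(N)}(\q_N^*)$.

\begin{assumption}\label{ass}\hfill
\begin{enumerate}
\item[\textbf{A1}] $\q_N^*\to\q^*$, an interior point of $\Theta$ at which $\pi$
is continuous and positive.
\item[\textbf{A2}] There are a positive-definite matrix $V$ and random vectors
$Z_N=O_P(1)$ such that, for each fixed $h\in\RR^d$,
\[
L_N\bigl(\q_N^*+h/\sqrt N\bigr)=h\trans VZ_N-\tfrac12h\trans Vh+o_P(1).
\]
\item[\textbf{A3}] For each $\eta>0$ there are $M,c>0$ such that, for all large
$N$, on an event of probability at least $1-\eta$,
\[
L_N(\q)\le M-cN\bigl(\|\q-\q_N^*\|^2\wedge1\bigr)\qquad\text{for all }\q\in\Theta.
\]
\end{enumerate}
\end{assumption}

\begin{proposition}\label{prop}
Let $T_N=\q_N^*+Z_N/\sqrt N$, and let $\pi_N$ be the density of
$\sqrt N(\vartheta-T_N)$ when $\vartheta$ has density proportional to
$e^{l^{(N)}}\pi$. Under Assumption~\ref{ass},
\begin{equation}\label{eq:BvM}
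\int_{\RR^d}\bigl|\pi_N(t)-\varphi_{0,V^{-1}}(t)\bigr|\,dt\stackrel{P}{\to}0.
\end{equation}
If $\pi$ has a finite $k$th moment, the integrand may be multiplied by
$1+\|t\|^k$.
\end{proposition}

The proof is in Section~\ref{sec:proofprop}.

\begin{remark}
This contains Proposition~1 of KSV. Besides A1, they assume that, for
$h=\sqrt N(\q-\q_N^*)$,
\[
L_N(\q)=h\trans S_N-\tfrac12h\trans\bigl(V_N+R_N(\q)/N\bigr)h,
\]
where $S_N=O_P(1)$ is the normalised score and $V_N\to V$. They also assume that,
with probability tending to one, $\|R_N\|/N$ is below any given level on a small
enough ball about $\q_N^*$, and $L_N\le-\e N$ outside any given ball, for some
$\e>0$. Then A2 holds with $Z_N=V_N^{-1}S_N$. On a ball where
$V_N+R_N/N\ge\lambda I$ with $\lambda>0$, we have
$L_N\le\|S_N\|^2/\lambda-\lambda\|h\|^2/4$. So A3 holds with
$c=(\lambda/4)\wedge\e$.
\end{remark}

\subsection{Bernstein--von Mises in hierarchical models}

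We return to model \eqref{eq:model}, with $\q_N^*=\q_0$. Put
$\Gamma^i=(\Sigma^i_{\q_0})^{1/2}$ and standardise:
\[
Y_i=(\Gamma^i)^{-1}(X_i-\mu^i_{\q_0}),\qquad
m^i_\q=(\Gamma^i)^{-1}(\mu^i_\q-\mu^i_{\q_0}),\qquad
B^i_\q=\Gamma^i(\Sigma^i_\q)^{-1}\Gamma^i.
\]
In the space $\HH=\RR^p\times\RR^{p\times p}$ define
\[
\xi^i=\Bigl(Y_i,\ \frac{Y_iY_i\trans-I}{\sqrt2}\Bigr),\qquad
u^i_\q=\Bigl(B^i_\q m^i_\q,\ \frac{I-B^i_\q}{\sqrt2}\Bigr).
\]
Then $u^i_{\q_0}=0$, and $\E\xi^i=0$ because the first two moments are correctly
specified. The following lemma, proved in Section~\ref{sec:prooflemma}, collects
the facts we need about Gaussian densities.

\begin{lemma}\label{lem}
For every $i$ and $\q$ the following hold.
\begin{enumerate}
\item[(i)] $\log(q_{\q,i}/q_{\q_0,i})(X_i)=\langle u^i_\q,\xi^i\rangle-K^i_\q$.
\item[(ii)] If $aI\le B^i_\q\le bI$ with $0<a\le1\le b$, then
$\|u^i_\q\|^2/(2b^2)\le K^i_\q\le\|u^i_\q\|^2/(2a^2)$.
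\item[(iii)] If $\mu^i_\q$ and $\Sigma^i_\q$ are differentiable at $\q_0$, then
$\langle\partial_ru^i_{\q_0},\partial_su^i_{\q_0}\rangle=V^i_{rs}$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm}
In model \eqref{eq:model}, let $\q_0$ be an interior point of $\Theta$ at which
$\pi$ is continuous and positive. Suppose that $\mu^i_\q$ and $\Sigma^i_\q$ are
twice continuously differentiable near $\q_0$, that
$\sup_i\E\|X_i\|^4<\infty$, and that $V_N$ tends to an invertible matrix $V$.
Then \eqref{eq:BvM} holds, with
$T_N=\q_0+N^{-1}V_N^{-1}\nabla l^{(N)}(\q_0)$, in each of two cases.
\begin{enumerate}
\item[(a)] The maps $\mu^i_\q=\mu_\q$ and $\Sigma^i_\q=\Sigma_\q$ do not depend
on $i$, and for every $\delta>0$,
\[
\inf_{\|\q-\q_0\|\ge\delta}
\bigl(\|\mu_\q-\mu_{\q_0}\|+\|\Sigma_\q-\Sigma_{\q_0}\|\bigr)>0.
\]
\item[(b)] The following four conditions hold.
\begin{enumerate}
\item[(b1)] On bounded subsets of $\Theta$, the maps $\mu^i_\q$ and $\Sigma^i_\q$,
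$i\in\NN$, are uniformly equicontinuous, and the matrices $(\Sigma^i_\q)^{-1}$
are uniformly bounded.
\item[(b2)] The second derivatives of $\mu^i_\q$ and $\Sigma^i_\q$ exist on a
common neighbourhood of $\q_0$ and are equicontinuous at $\q_0$.
\item[(b3)] $\liminf_N\inf_{\delta\le\|\q-\q_0\|\le M}K_N(\q)/N>0$ for all
$M>\delta>0$.
\item[(b4)] A draw from the posterior distribution is bounded in probability:
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\E\,\Pi\bigl(\|\q-\q_0\|>M\mid X^{(N)}\bigr)=0.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:prooftheorem}. Part (a) is Theorem~1(a) of KSV.
Part (b) differs from their printed statement in four places, because that
statement is false.

The bound on the inverses in (b1), and condition (b2), are absent from their
statement but used in their proof. By \eqref{eq:floor} the former is automatic if
the $\Lambda^i$ are uniformly positive definite, as in all their applications.
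They print (b3) with $\limsup$, while their proof needs the bound for all large
$N$. Finally, in place of (b4) they assume that the maximum likelihood estimator
is bounded in probability. Their proof uses this in the stronger sense that, for
some $\e>0$ and with probability tending to one,
\begin{equation}\label{eq:tail}
l^{(N)}(\q)-l^{(N)}(\q_0)\le-\e N\qquad\text{outside a fixed compact set}.
\end{equation}
Condition (b4) is weaker than \eqref{eq:tail}; see Remark~\ref{rem:end}. It is
automatic for bounded $\Theta$. It is also implied by the conclusion
\eqref{eq:BvM}, so no weaker substitute exists.

\section{Counterexamples}\label{sec:examples}

Each example satisfies the printed hypotheses of Theorem~1(b) of KSV and all but
one of (b1)--(b4), and in each \eqref{eq:BvM} fails. They are not needed for the
proofs. We take $d=1$, $\q_0=0$ and $T^i_\q(f)=\mu^i_\q$, so that
$\Sigma^i_\q=\Lambda^i$. Unless stated otherwise, $p=1$, $\Lambda^i=1$ and the
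prior is uniform. In all cases $V^i=1$.

\subsection{Unbounded inverse covariances}
Let $\Theta=[-1,1]$, $p=2$, $\mu^i_\q=(\q,\q^2)$ and
$\Lambda^i=\diag\bigl(1,1/(2i-1)\bigr)$. Since $\sum_{i\le N}(2i-1)=N^2$,
\[
L_N(h/\sqrt N)=h\zeta_N-\tfrac12h^2+h^2\zeta_N'-\tfrac12h^4,\qquad |h|\le\sqrt N,
\]
for independent standard normal $\zeta_N,\zeta_N'$. The quartic term does not
disappear, and the limit of the posterior distribution is not normal.

\subsection{Non-uniform smoothness}
Let $\Theta=[-1,1]$ and $\mu^i_\q=2\q-2^{-i}\sin(2^i\q)$. These maps are
$3$-Lipschitz and $|\mu^i_\q|\ge|\q|$. We have
\[
\bigl|L_N(\q)-2N\bar X_N\q+2N\q^2\bigr|\le\sum_{i\ge1}(|X_i|+3)(2^{-i}\wedge|\q|).
\]
Almost surely the right side is bounded in $\q$ and tends to zero as $\q\to0$.
Proposition~\ref{prop} therefore applies with $V=4$, and the limiting variance is
$1/4$ instead of $1$.

\subsection{Identifiability along a subsequence}
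Choose $A\subset\NN$ such that $a_N=\#(A\cap[1,N])$ satisfies
$\limsup a_N/N=1$ and $\liminf a_N/\log N=0$. Let $\Theta=[-1,1]\cup[2,3]$, with
$\mu^i_\q=\q$ on $[-1,1]$ and $\mu^i_\q=1_A(i)$ on $[2,3]$. For $|\q|\ge\delta$ we
have $2K_N(\q)\ge(N\delta^2)\wedge a_N$, so (b3) holds with $\limsup$. Now
\begin{equation}\label{eq:near}
\int_{-1}^1e^{L_N(\q)}\,d\q\le\sqrt{2\pi/N}\,e^{N\bar X_N^2/2}=O_P(N^{-1/2}).
\end{equation}
On $[2,3]$ we have $L_N=\sum_{i\in A,\,i\le N}(X_i-\frac12)$, which is
$o_P(\log N)$ along a subsequence. Along this subsequence the posterior mass of
$[-1,1]$ tends to zero.

\subsection{A bounded maximum likelihood estimator}
Let $\Theta=[-1,1]\cup\bigcup_{j\ge2}[j,j+\frac12]$ and
$\pi(\q)\propto(1+\q^2)^{-1}$. Put $\mu^i_\q=\q$ on $[-1,1]$ and
$\mu^i_\q=2^{-j}$ on $[j,j+\frac12]$. Almost surely the maximum likelihood
estimator is unique and equals the point of $[-1,1]$ nearest to $\bar X_N$. For
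$j=\lceil\log_2N\rceil$, the interval $[j,j+\frac12]$ has prior mass of order
$(\log N)^{-2}$, and on it $L_N=o_P(1)$. By \eqref{eq:near}, the posterior mass
of $[-1,1]$ tends to zero.

\section{Proof of the hierarchical Bernstein--von Mises theorem}\label{sec:proof}

\subsection{Proof of Lemma~\ref{lem}}\label{sec:prooflemma}

We drop the indices $i$ and $\q$. In the standardised variables,
$2K=m\trans Bm+\tr(B-I)-\log\det B$, and the log-likelihood ratio is
\[
\tfrac12\log\det B-\tfrac12(Y-m)\trans B(Y-m)+\tfrac12Y\trans Y
=(Bm)\trans Y+\tfrac12\tr\bigl((I-B)(YY\trans-I)\bigr)-K.
\]
This is (i).

By Taylor's theorem, $x-1-\log x=(x-1)^2/(2y^2)$ for some $y$ between $1$ and
$x$. Summing over the eigenvalues of $B$ shows that $\tr(B-I)-\log\det B$ lies
between $\|B-I\|^2/(2b^2)$ and $\|B-I\|^2/(2a^2)$. Also
$m\trans Bm=(Bm)\trans B^{-1}(Bm)$ lies between $\|Bm\|^2/b^2$ and
$\|Bm\|^2/a^2$. Adding gives (ii).

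At $\q_0$ we have $m=0$ and $B=I$, so that
$\partial_ru=\bigl(\Gamma^{-1}\partial_r\mu,\
\Gamma^{-1}\partial_r\Sigma\,\Gamma^{-1}/\sqrt2\bigr)$. This gives (iii). \qed

\subsection{Proof of Theorem~\ref{thm}}\label{sec:prooftheorem}

Take $\q_0=0$. In case (b) we may assume that $\Theta$ is bounded. Indeed,
restricting the prior to $\{\|\q\|\le M\}$ leaves $T_N$ and $V$ unchanged and
moves the posterior density by $2\Pi(\|\q\|>M\mid X^{(N)})$ in $L_1$. By (b4)
this is negligible as $M\to\infty$. Since A1 is assumed, it remains to verify A2
and A3 and apply Proposition~\ref{prop}.

The matrices $(\Sigma^i_\q)^{-1}$ are bounded uniformly in $i$ and $\q$: in case
(a) by \eqref{eq:floor} with $i=1$, and in case (b) by (b1). With the fourth
moment condition this gives $B^i_\q\le bI$ and $\E\|\xi^i\|^2\le\kappa$, for
constants $b\ge1$ and $\kappa$. Stack the vectors as
$U_\q=(u^1_\q,\ldots,u^N_\q)$ and $\Xi=(\xi^1,\ldots,\xi^N)$ in $\HH^N$. By
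Lemma~\ref{lem},
\begin{equation}\label{eq:basic}
L_N(\q)=\langle U_\q,\Xi\rangle-K_N(\q),\qquad \|U_\q\|^2\le2b^2K_N(\q).
\end{equation}
As the $\xi^i$ are independent and centred,
\begin{equation}\label{eq:var}
\E\langle x,\Xi\rangle^2\le\kappa\|x\|^2\quad(x\in\HH^N),\qquad
\E\|\Xi\|^2\le\kappa N.
\end{equation}
Furthermore, uniformly in $i$ and with uniformly bounded coefficients,
\begin{equation}\label{eq:taylor}
u^i_\q=\dot u^i\q+\tfrac12\ddot u^i(\q,\q)+o(\|\q\|^2),\qquad\q\to0.
\end{equation}
In case (a) this is Taylor's theorem. In case (b), condition (b2) gives such
uniform expansions of $\mu^i_\q$ and $\Sigma^i_\q$. Their coefficients are
bounded, because by equicontinuity these functions, and hence their Taylor
polynomials, are uniformly bounded on a fixed ball. Such expansions are preserved
by products and by inverting uniformly invertible matrices, which gives
\eqref{eq:taylor}. Let $\dot U$ be the derivative of $U_\q$ at $0$. By
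\eqref{eq:taylor} and Lemma~\ref{lem}(iii), on a fixed ball about $0$,
\begin{equation}\label{eq:linear}
\|U_\q-\dot U\q\|\le C\sqrt N\|\q\|^2,\qquad\|\dot U\q\|^2=N\q\trans V_N\q.
\end{equation}

\medskip\noindent\textit{Assumption A2.}
Fix $h$ and let $\q=h/\sqrt N$. By \eqref{eq:linear},
$\|U_\q-\dot U\q\|\to0$ and $\|U_\q\|^2\to h\trans Vh$. Since $B^i_\q\to I$
uniformly in $i$, Lemma~\ref{lem}(ii) gives $K_N(\q)\to\frac12h\trans Vh$. By
\eqref{eq:var}, $\langle U_\q,\Xi\rangle=h\trans S_N+o_P(1)$, where
\[
S_N=N^{-1/2}\dot U\trans\Xi=N^{-1/2}\nabla l^{(N)}(0),\qquad
\E\|S_N\|^2\le\kappa\tr V_N.
\]
Thus A2 holds with $Z_N=V_N^{-1}S_N$.

\medskip\noindent\textit{A lower bound on the divergence.}
There is $c_0>0$ such that, for all large $N$,
\begin{equation}\label{eq:lower}
K_N(\q)\ge c_0N\bigl(\|\q\|^2\wedge1\bigr)\qquad\text{for all }\q\in\Theta.
\end{equation}
On a small ball about $0$ this follows from \eqref{eq:basic}, since
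\eqref{eq:linear} gives
$\|U_\q\|\ge\sqrt N\|\q\|\bigl(\lambda_{\min}(V_N)^{1/2}-C\|\q\|\bigr)$. Outside
this ball it is (b3) in case (b). In case (a), $u^1_\q\to0$ forces $B^1_\q\to I$
and $m^1_\q\to0$, that is, $(\mu_\q,\Sigma_\q)\to(\mu_0,\Sigma_0)$. So
$\|u^1_\q\|$ is bounded away from zero outside the ball, and \eqref{eq:basic}
applies again.

\medskip\noindent\textit{The subspace.}
For every $\e>0$ there are non-random linear subspaces $F_N\subset\HH^N$, of
dimension bounded in $N$, such that for all large $N$,
\begin{equation}\label{eq:width}
\dist(U_\q,F_N)\le\e K_N(\q)/\sqrt N\qquad\text{for all }\q\in\Theta.
\end{equation}
In case (a) take $F_N=\{(x,\ldots,x):x\in\HH\}$; the distance is zero.

In case (b), let $F_N$ be spanned by the first and second partial derivatives of
$U_\q$ at $0$, and by the vectors $U_{\q'}$ for $\q'$ in a finite net of $\Theta$
chosen below. Take $\delta\le1$ so small that the remainder in \eqref{eq:taylor}
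has norm at most $\e c_0\|\q\|^2$ for $\|\q\|\le\delta$. For these $\q$ the
distance is at most $\e c_0\sqrt N\|\q\|^2$, and \eqref{eq:width} follows from
\eqref{eq:lower}.

For $\|\q\|>\delta$ we have $K_N(\q)\ge c_0\delta^2N$, so \eqref{eq:basic} gives
$\sqrt N+\|U_\q\|\le C_\delta K_N(\q)/\sqrt N$ for a constant $C_\delta$. Dropping
$i$ and marking values at $\q'$ by a prime, we have
\[
B'-B=B'(B^{-1}-B'^{-1})B,\qquad
B'm'-Bm=B'(m'-m)+B'(B^{-1}-B'^{-1})Bm.
\]
Here $B$ and $B'$ are bounded, while $m$ and $B^{-1}$ are uniformly
equicontinuous by (b1). Hence there is a finite net, independent of $N$, in which
every $\q$ has a neighbour $\q'$ with
$\|u^i_{\q'}-u^i_\q\|\le(\e/C_\delta)(1+\|u^i_\q\|)$ for all $i$. Then
$\|U_{\q'}-U_\q\|\le(\e/C_\delta)(\sqrt N+\|U_\q\|)$, which proves
\eqref{eq:width}.

\medskip\noindent\textit{Assumption A3.}
Let $P_N$ be the orthogonal projection onto $F_N$. By the Cauchy--Schwarz
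inequality, \eqref{eq:basic} and \eqref{eq:width}, for all $\q\in\Theta$,
\begin{align*}
\langle U_\q,\Xi\rangle
&\le\|U_\q\|\,\|P_N\Xi\|+\dist(U_\q,F_N)\,\|\Xi\|\\
&\le2b^2\|P_N\Xi\|^2+\Bigl(\frac14+\frac{\e\|\Xi\|}{\sqrt N}\Bigr)K_N(\q).
\end{align*}
By \eqref{eq:var}, the factor in brackets exceeds $1/2$ with probability at most
$16\kappa\e^2$. Applying \eqref{eq:var} to an orthonormal basis of $F_N$ gives
$\E\|P_N\Xi\|^2\le\kappa\dim F_N$. Given $\eta>0$, we can thus choose first $\e$
and then $M$ so that, with probability at least $1-\eta$,
\[
L_N(\q)\le M-\tfrac12K_N(\q)\qquad\text{for all }\q\in\Theta.
\]
Together with \eqref{eq:lower} this is A3. \qed

\begin{remark}\label{rem:end}
The proof verifies A3 on every bounded part of $\Theta$ without using (b4). If
\eqref{eq:tail} holds, then A3 holds on all of $\Theta$, and \eqref{eq:BvM} and
(b4) follow. In that case, for bounded $\Theta$, and in case (a),
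Proposition~\ref{prop} also gives the version with weight $1+\|t\|^k$.

One may replace bounded sets by compact subsets of $\Theta$ in both (b1) and
(b4), with the same proof; pointwise equicontinuity then suffices. In case (a)
the proof needs only differentiability at $\q_0$, since the bound in
\eqref{eq:linear} may be relaxed to $\sqrt N\,o(\|\q\|)$.
\end{remark}

\section{Proof of Proposition~\ref{prop}}\label{sec:proofprop}

Let $w(h)=1+\|h\|^k$, with $k=0$ if no moment is assumed. Put
\[
\rho_N(h)=e^{L_N(\q_N^*+h/\sqrt N)}\,\frac{\pi(\q_N^*+h/\sqrt N)}{\pi(\q^*)},\qquad
\psi_N(h)=e^{h\trans VZ_N-h\trans Vh/2},
\]
with $\rho_N(h)=0$ when $\q_N^*+h/\sqrt N\notin\Theta$. We first show that
\begin{equation}\label{eq:L1}
\int w\,|\rho_N-\psi_N|\,dh\stackrel{P}{\to}0.
\end{equation}
Fix $\eta>0$. After enlarging $M$, the bound in A3 and $\|Z_N\|\le M$ both hold on
events $\Omega_N$ of probability at least $1-2\eta$. Choose $\delta\le1$ such that
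$\pi\le2\pi(\q^*)$ within distance $2\delta$ of $\q^*$. On $\Omega_N$,
\[
\int_{\|h\|>\delta\sqrt N}w\rho_N\,dh
\le\frac{N^{(d+k)/2}e^{M-c\delta^2N}}{\pi(\q^*)}
\int_\Theta w(\q-\q_N^*)\pi(\q)\,d\q\to0.
\]
Next, for large $N$,
\[
1_{\Omega_N}\,w(h)\,\bigl|\rho_N(h)1_{\|h\|\le\delta\sqrt N}-\psi_N(h)\bigr|
\le w(h)\bigl(2e^{M-c\|h\|^2}+e^{M\|Vh\|-h\trans Vh/2}\bigr).
\]
The right side is non-random and integrable. For each $h$ the left side tends to
zero in probability, by A1 and A2, and hence in mean. By Fubini's theorem and
dominated convergence, its integral tends to zero in mean. As $\eta$ is
arbitrary, \eqref{eq:L1} follows.

The integral $I_N=\int\psi_N\,dh=e^{Z_N\trans VZ_N/2}\int e^{-h\trans Vh/2}\,dh$
is bounded away from zero, and $\psi_N(t+Z_N)/I_N=\varphi_{0,V^{-1}}(t)$. Also
$w(t)\le2^kw(Z_N)\,w(t+Z_N)$ and $w(Z_N)=O_P(1)$. Therefore \eqref{eq:L1} gives
\[
\int w(t)\,\bigl|\rho_N(t+Z_N)/I_N-\varphi_{0,V^{-1}}(t)\bigr|\,dt\stackrel{P}{\to}0.
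\]
In particular the integral of $\rho_N(\cdot+Z_N)/I_N$ tends to one in
probability. Dividing this function by its integral yields $\pi_N$ and preserves
the convergence. \qed

\end{document}
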